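# Deep quantile regression at the minimax rate: a min-cut formula for compositional models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax exponent for estimating a composition of Hölder functions, for every composition graph and all smoothness indices. The exponent is given by a weighted minimum-cut problem, and the resulting rate can be polynomially faster than the rate usually stated for these models. Deep quantile regression with unconstrained ReLU weights attains this rate with no logarithmic factor, no moment condition and no condition on the design. The lower bound matches up to a constant for every graph when all smoothness indices are at least one, and also for almost every choice of indices. In the remaining cases it matches up to a power of $\log n$.

## 1. The problem and previous results

We observe $n\ge3$ independent copies of $(X,Y)$, where $X\in[0,1]^d$ has law $\nu$. The target is the conditional $\tau$-quantile $f_0$, with $|f_0|\le B$ and $B\ge1$. With $\rho_\tau(u)=u(\tau-\mathbf 1\{u\le0\})$, put
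$$\ell_f(x,y)=\rho_\tau(y-f(x))-\rho_\tau(y-f_0(x)),\qquad \mathcal E(f)=\mathbb E\,\ell_f(X,Y).$$
Since $|\ell_f-\ell_g|\le|f-g|$, the excess risk $\mathcal E(f)$ is defined without moments of $Y$.

In the *layered model*, $f_0=h_q\circ\dots\circ h_0$, where $h_i$ maps a cube in $\mathbb R^{d_i}$ into a cube in $\mathbb R^{d_{i+1}}$. Each component of $h_i$ depends on at most $t_i\le d_i$ variables and is $\beta_i$-Hölder. Some layers may be affine. Put $\alpha_i=\min(\beta_i,1)$, with $\alpha_i=1$ for affine layers, and
$$\beta_i^*=\beta_i\prod_{j>i}\alpha_j,\qquad \gamma_0=\max_{i\text{ not affine}}t_i/\beta_i^* .$$

Shen, Jiao, Lin, Horowitz and Huang [1, Theorems 1–2, Corollaries 2–3] study the minimizer of the empirical check loss over ReLU networks with unconstrained weights. For $\beta_i\le1$, absolutely continuous $\nu$ and $\mathbb E|Y|^p<\infty$, they state the rate
$$(\log n)^2\,n^{-(1-1/p)\cdot 2/(2+\gamma_0)},\tag{1}$$
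with a prefactor polynomial in the dimensions. The best other results known to me are these.

- Schmidt-Hieber [2] obtains $n^{-2/(2+\gamma_0)}\log^3n$ for least squares with sparse networks. Kohler and Langer [3] obtain the same exponent for fully connected networks. The lower bound $n^{-2/(2+\gamma_0)}$ of [2] assumes $t_i\le\min(d_0,\dots,d_{i-1})$ for all $i$.
- Padilla, Tansey and Chen [4] obtain $n^{-2/(2+\gamma_0)}\log^3n$ for quantile regression with heavy tails. Ding, Li and Xue [5] give deviation bounds without moment conditions, also with logarithmic losses.
- Ou and Bölcskei [6] remove the logarithms for univariate Lipschitz functions, and Nagler [7] does so for any single Hölder ball. Both treat least squares with bounded weights.
- Nagler and Langer [8] treat compositions with smoothness at least one. They replace $t_i$ by an assumed bound on the Minkowski dimension of the domain of each component, and lose logarithmic factors.

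We compute the largest dimension such a domain can have, for all smoothness indices. We show that it determines the minimax rate, and that the estimator of [1] attains that rate without logarithms.

## 2. Results

### Estimator and noise

Let $\sigma(u)=\max(u,0)$. As in [1], $\mathcal F(W,D)$ is the class of fully connected ReLU networks of width $W$ and depth $D$, with arbitrary real weights, that satisfy $|f|\le B$ on $[0,1]^d$. An *estimator over* a class is a measurable choice of a member whose empirical check loss is within $1/n$ of the infimum.

We assume that there are constants $\Gamma\ge B$ and $\bar\kappa$ such that, for all measurable $|f|\le B$,
$$\Gamma^{-1}\|f-f_0\|_{L^2(\nu)}^2\ \le\ \mathcal E(f)\ \le\ \bar\kappa\|f-f_0\|_\infty^2.\tag{Q}$$
The right inequality follows from Assumption 3 of [1], or from a bounded conditional density. The left one follows from the calibration condition (Assumption 4 of [1]) in the form
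$$\pm\{F_{Y|X}(f_0(x)\pm s\mid x)-\tau\}\ge\kappa s\qquad(0<s\le s_0).$$
Indeed, the conditional excess risk is $\int_{f_0(x)}^{f(x)}\{F_{Y|X}(y\mid x)-\tau\}\,dy$, so $\Gamma=2\kappa^{-1}\max(1,2B/s_0)$ works.

Corollary 2 of [1] states (1) for the excess risk without calibration, but some such condition is necessary. Take $\tau=1/2$ and $Y$ independent of $X$. Give $Y$ mass $1/2\pm s$ uniformly on $[1,2]$ and the rest uniformly on $[-2,-1]$. The two excess risks of any $f$ sum to at least $s$. For $s$ a small multiple of $n^{-1/2}$, the two sample laws are at total variation distance at most $1/2$. So no uniform bound of order $o(n^{-1/2})$ is possible.

### Composition graphs

Let $G$ be a finite directed acyclic graph with a unique sink $o$. Write $\mathrm{pa}(u)$ for the set of parents of $u$. Parentless nodes are *inputs*, and their values $z_u$ are distinct coordinates of $x$. Every other node has an index $\beta_u\in(0,\infty]$ and computes
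$$z_u=h_u\big((z_p)_{p\in\mathrm{pa}(u)}\big).$$

We call $h_u$ *admissible* if it maps $[0,1]^{\mathrm{pa}(u)}$ into $[0,1]$ (into $\mathbb R$ when $u=o$) and $\|h_u\|_{C^{\beta_u}}\le K$. This norm is the maximum of the sup norms of the derivatives of order at most $r=\lceil\beta_u\rceil-1$ and the $(\beta_u-r)$-Hölder constants of those of order $r$. The value $\beta_u=\infty$ means that $h_u$ is affine with $\|h_u\|_{C^1}\le K$. At least one index is finite.

Let $\mathcal H(G,\beta,K)$ be the set of resulting functions $z_o$, and put $\alpha_u=\min(\beta_u,1)$. After rescaling its cubes, the layered model is a finite union of such classes, one for each wiring.

Fix a non-input node $v$, and let $A$ be the set of its strict ancestors. For $c\in[0,\infty)^A$ define recursively
$$b_u(c)=c_u\ \text{ at inputs},\qquad b_u(c)=c_u+\alpha_u\min_{p\in\mathrm{pa}(u)}b_p(c)\ \text{ elsewhere}.$$
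Call $c$ a *cut* if $b_p(c)\ge1$ for all $p\in\mathrm{pa}(v)$. Equivalently, every directed path $\pi$ from an input to a parent of $v$ satisfies
$$\sum_{u\in\pi}g_{\pi,u}\,c_u\ge1,\qquad g_{\pi,u}=\prod_{w\text{ after }u\text{ on }\pi}\alpha_w .\tag{2}$$
Let $m_v$ be the minimum of $|c|=\sum_uc_u$ over all cuts. This is a linear program, and $1\le m_v\le|\mathrm{pa}(v)|$.

Let $a_v$ be the minimum of $\alpha_{w_1}\cdots\alpha_{w_k}$ over paths $v\to w_1\to\dots\to w_k=o$, with $a_o=1$. Define
$$\boxed{\ \gamma(G,\beta)=\max_{v:\ \beta_v<\infty}\ \frac{m_v}{\beta_va_v}\ }$$
The classical exponent $\gamma_0$ has $|\mathrm{pa}(v)|$ in place of $m_v$.

**Theorem 1 (upper bound).** Let $\gamma\ge\gamma(G,\beta)$. Fix $W$ and $C_0$ sufficiently large in terms of $(G,\beta,K)$, and put $D=\lceil C_0n^{\gamma/(4+2\gamma)}\rceil$. If $f_0\in\mathcal H(G,\beta,K)$ and (Q) holds, then every estimator $\hat f$ over $\mathcal F(W,D)$ satisfies
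$$\Gamma^{-1}\,\mathbb E\|\hat f-f_0\|_{L^2(\nu)}^2\le\mathbb E\,\mathcal E(\hat f)\le C\Big(n^{-2/(2+\gamma)}+\frac{d^2}{n}\Big).$$
The constant $C$ depends only on $G,\beta,K,\gamma,W,C_0,B,\Gamma,\bar\kappa$. In particular it does not depend on $d$ or $\nu$. The same bound holds if the inputs of $G$ carry arbitrary affine functions $[0,1]^d\to[0,1]$.

**Theorem 2 (lower bound).** Let $\gamma=\gamma(G,\beta)$. Let $X$ be uniform, and let $Y-f_0(X)$ be independent of $X$ and Gaussian, with variance one and $\tau$-quantile zero. Then
$$\inf_{\hat f}\ \sup_{f_0\in\mathcal H(G,\beta,K),\ |f_0|\le1}\mathbb E\|\hat f-f_0\|_{L^2(\nu)}^2\ \ge\ c\,(n\log^\chi n)^{-2/(2+\gamma)},$$
where $c>0$ does not depend on $n$, and $\chi$ is at most the number of nodes. One can take $\chi=0$ if some node $v$ attaining $\gamma(G,\beta)$ satisfies one of the following.

- (a) There are $m_v$ vertex-disjoint directed paths from the inputs to $\mathrm{pa}(v)$.
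- (b) The minimum cut for $v$ is unique.
- (c) The distinct values $\beta_u<1$ occurring among the strict ancestors of $v$ are algebraically independent over $\mathbb Q$.

Condition (c) is vacuous when all $\beta_u\ge1$, and it holds for Lebesgue-almost every $\beta$.

**Corollary 3 (layered model).** Let $\gamma_*$ be the largest value of $\gamma(G,\beta)$ over the wirings of a layered model.

1. The minimax risk is $n^{-2/(2+\gamma_*)}$ up to a power of $\log n$. It has exactly this order if all $\beta_i\ge1$, and for almost every choice of the $\beta_i$. It also has exactly this order under the dimension condition of [2], and then $\gamma_*=\gamma_0$.
2. We have
$$\gamma_*\le\max_{i\text{ not affine}}\frac1{\beta_i^*}\min\Big\{t_i,\ \min_{j<i}\frac{d_j}{\alpha_j\cdots\alpha_{i-1}}\Big\}\le\gamma_0 .$$
The first inequality is an equality if $t_j\ge\min(2,d_j)$ for all $j$.

**Example 1.** In the model of [1], take $f_0(x)=g(u_1(x_{i_1}),u_2(x_{i_2}),u_3(x_{i_3}))$ on $[0,1]^2$, with $g$ Lipschitz and each $u_j$ of Hölder order $2/3$. Here $\gamma_0=3$, so [1, 2, 4] give at best $n^{-2/5}$. Treating $f_0$ as a bivariate $2/3$-Hölder function also gives $n^{-2/5}$.

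In the worst wiring, $u_1,u_2$ read $x_1$ and $u_3$ reads $x_2$. The unique minimum cut for $g$ has weight $3/2$ on $x_1$ and weight $1$ on $u_3$. So $\gamma_*=5/2$, and the minimax rate is $n^{-4/9}$.

**Example 2.** Take $f_0=g(x_1,x_2,x_3,x_4,u(x_1,x_2))$, with $g$ Lipschitz and $u$ of order $1/2$. The unique minimum cut for $g$ has weight $1$ on each input and $1/2$ on $u$. The minimax rate is $n^{-4/13}$, against the classical $n^{-2/7}$.

The constant in Theorem 1 depends on the graph. The next result keeps an explicit polynomial prefactor as in [1], for the classical exponent.

Let $\mathcal S(U)$ be the class of functions $|f|\le B$ computed by a sequence of $U$ ReLU units and an affine output unit. Each unit reads at most four coordinates or earlier units. Wiring and weights are arbitrary.

**Theorem 4 (explicit prefactor).** Consider the layered model with $\beta_i\le1$ in the non-affine layers, and assume (Q). Let $R_i$ be the side length of the domain of $h_i$. Let $L_i$ bound the $\alpha_i$-Hölder constants of its components with respect to the sup norm. Let $M$ be the number of non-affine components, and $M_{\rm aff}$ the number of coefficients in the affine ones. Put $\alpha_i^*=\prod_{j\ge i}\alpha_j$, $\alpha^*_{q+1}=1$ and
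$$\Lambda=\sum_{i\text{ not affine}}R_i^{\alpha_i^*}\prod_{j\ge i}L_j^{\alpha_{j+1}^*}.$$
There are absolute constants $C_0,C$ such that, for $U=\lceil C_0(Mn^{\gamma_0/(4+2\gamma_0)}+M_{\rm aff})\rceil$, every estimator over $\mathcal S(U)$ satisfies
$$\mathbb E\,\mathcal E(\hat f)\le C(\bar\kappa\Lambda^2+\Gamma M^2)\,n^{-2/(2+\gamma_0)}+C\Gamma\,\frac{M_{\rm aff}^2+\log^2(ndB)}n .$$

I do not claim that the dependence on the dimensions is optimal. I also do not know whether $\chi=0$ holds outside cases (a)–(c).

## 3. An oracle inequality without the extra logarithm

Say that a class has *entropy at most $H$* if, on any $n$ points, it contains a $1/n$-net for the maximum norm with at most $e^H$ elements.

**Lemma 5.** The functions $|f|\le B$ computed by a fixed architecture with $S$ parameters and $U\ge1$ ReLU units have entropy at most $CS(U+\log(nB))$, with $C$ absolute.

The proof is the sign-counting argument of Goldberg and Jerrum [9], applied directly to the net. Passing through the pseudo-dimension and Sauer's lemma would give $SU\log n$ instead.

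*Proof.* By Warren's theorem in the form given in [9], $N$ real polynomials of degree at most $\Delta$ in $S$ variables have at most $(8e\Delta N)^S$ sign vectors in $\{-1,0,1\}^N$.

Fix one of the $n$ points and one of the $2^U$ ways to declare each unit active or inactive. Each pre-activation, and the output, is then a polynomial of degree at most $U+1$ in the parameters. Collect all these pre-activations, and all these outputs minus $k/n$ for integers $|k|\le n(B+1)$. This gives at most $n2^U(U+5nB)$ polynomials.

Their signs determine the true activation pattern at each point, one unit after another. The signs then determine each output to within $1/n$. Choose one member of the class for each sign vector that occurs. ∎

**Lemma 6.** Assume (Q). Let $\mathcal F$ be a class of continuous functions bounded by $B$, with entropy at most $H$. Every estimator over $\mathcal F$ satisfies, with $C$ absolute,
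$$\mathbb E\,\mathcal E(\hat f)\le2\inf_{f\in\mathcal F}\mathcal E(f)+C\Gamma(H+1)/n .$$

*Proof.* We use offset symmetrization, as in [10]. Write $P$ and $P_n$ for the population and empirical means. All suprema are measurable because $\mathcal F$ is separable in the sup norm.

Suppose a class of functions $|g|\le b$ has $\eta$-nets of size at most $e^H$ on every sample. We claim that for $a>0$,
$$\mathbb E\sup_g\{(P-P_n)g-a(P+P_n)g^2\}\le\frac H{an}+2\eta(1+2ab).\tag{3}$$
Introduce an independent second sample and swap corresponding observations at random. This bounds the left side by
$$2\,\mathbb E\sup_g\frac1n\sum_i(\zeta_ig_i-ag_i^2),$$
where the $\zeta_i$ are random signs and $g_i=g(X_i,Y_i)$. Passing to the net changes the supremum by at most $\eta(1+2ab)$. For each fixed $g$ we have $\mathbb E_\zeta\exp\{2a\sum_i(\zeta_ig_i-ag_i^2)\}\le1$. So the expected maximum of the sum over the net is at most $H/(2a)$. This proves (3).

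For $\ell=\ell_f$, condition (Q) gives $P\ell^2\le\Gamma P\ell$. Hence
$$P\ell-2P_n\ell\le2\Big\{(P-P_n)\ell-\frac{(P+P_n)\ell^2}{6\Gamma}\Big\}+\frac1{2\Gamma}\Big\{(P_n-P)\ell^2-\frac{(P+P_n)\ell^2}3\Big\}.$$
Apply (3) to the first brace with $g=\ell$, $b=2B$ and $\eta=1/n$. Apply it to the second with $g=-\ell^2$, $b=4B^2$, $\eta=4B/n$ and $a=1/(12B^2)$, using $\ell^2\ge g^2/(4B^2)$. Since $\Gamma\ge B\ge1$,
$$\mathbb E\sup_f(P\ell_f-2P_n\ell_f)\le C\Gamma(H+1)/n.$$
Finally, $\mathbb E P_n\ell_{\hat f}\le\mathcal E(f)+1/n$ for each fixed $f\in\mathcal F$. ∎

## 4. Approximation

### Programs

A *program* has real registers, initialized with affine functions of $x$, and a fixed list of instructions. An instruction overwrites one register with $L$, $\sigma(L)$ or $\mathbf 1\{L\ge0\}$, where $L$ is an affine function of at most two registers.

**Lemma 7.** Assume (Q). Suppose a program with $R$ registers and $T$ instructions computes $g$ with $\|g-f_0\|_\infty\le\varepsilon$. Then $\inf_{\mathcal F(W,D)}\mathcal E\le\bar\kappa\varepsilon^2$ whenever $W\ge2R$ and $D\ge T+1$. If the initial values are coordinates or zero, the same bound holds for $\mathcal S(U)$ with $U\ge2T+2$.

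*Proof.* We have $L=\sigma(L)-\sigma(-L)$. For each fixed value of $L$, we also have $\mathbf 1\{L\ge0\}=\sigma(kL+1)-\sigma(kL)$ for all large $k$. Store each register as a difference of two units, and use one layer per instruction. In $\mathcal S(U)$, unchanged registers need not be copied, so two units per instruction suffice. Clip the output with $u\mapsto\sigma(u+B)-\sigma(u-B)-B$.

For each $x$, the resulting network $g_k$ equals the clipped value of $g(x)$ once $k$ is large. Dominated convergence and (Q) give $\lim_k\mathcal E(g_k)\le\bar\kappa\varepsilon^2$, whatever $\nu$ is. ∎

The next lemma is the bit-extraction technique of [11, 12].

**Lemma 8.** Given bits $w_0,\dots,w_{N-1}$, some program with $O(1)$ registers and $O(\sqrt N)$ instructions maps each $i\in\{0,\dots,N\}$ to $\sum_{l<i}w_l$. Consequently, a table of $N$ integers bounded by a constant can be read at the same order of cost.

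*Proof.* Let $k=\lceil\sqrt{N+1}\rceil$ and pad the bits with zeros. Write $i=ak+b$ with $0\le a,b<k$. Any function $\varphi(a)$ takes $O(k)$ instructions, because
$$\varphi(a)=\varphi(0)+\sum_{l=1}^{k-1}\big(\varphi(l)-\varphi(l-1)\big)\mathbf 1\{i\ge lk\}.$$
In this way compute $b=i-ak$, the sum $s=\sum_{l<ak}w_l$, and $y=\sum_{l<k}w_{ak+l}2^{-l-1}$. Then for $l=0,\dots,k-1$ execute
$$w\leftarrow\mathbf 1\{y\ge\tfrac12\},\qquad y\leftarrow2y-w,\qquad s\leftarrow s+\sigma\big(w+\mathbf 1\{b\ge l+1\}-1\big).$$
At the end, $s$ is the required sum. A single bit is a difference of two such sums, and a bounded integer is described by boundedly many bits. ∎

### One node

Dyadic cubes of level $j$ have side $2^{-j}$. They are half-open, except that they include their faces on the upper boundary of $[0,1]^t$.

**Lemma 9.**

1. Let $\|h\|_{C^\beta}\le K$ on $[0,1]^t$ and let $m\ge1$. Suppose $Z\subset[0,1]^t$ meets at most $C_12^{jm}$ cubes of level $j$ for each $0\le j\le J$. Then a program with at most $C$ registers and $C2^{Jm/2}$ instructions approximates $h$ on $Z$ within $C2^{-J\beta}$. Here $C$ depends only on $t,\beta,K,m,C_1$.
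2. Suppose $|h(z)-h(z')|\le L|z-z'|_\infty^\alpha$ with $\alpha\le1$. For every real $N\ge1$, a program with at most $C\sqrt N$ instructions approximates $h$ on $[0,1]^t$ within $3LN^{-\alpha/t}$. Here $C$ is absolute.

The proof combines multiscale coding of polynomials, used for networks in [13], with Jacobson's level-order encoding of trees [14]. A bound on Minkowski dimension alone forces a logarithmic loss in entropy [8]. We avoid that loss because our covering bound holds at every scale with one constant.

*Proof.* *Locating the point.* We number the cubes meeting $Z$ level by level. Suppose those of level $j$ are numbered $0,\dots,N_j-1$. Form a string of $2^tN_j$ bits, in which bit $2^ti+e$ records whether child $e\in\{0,\dots,2^t-1\}$ of cube $i$ meets $Z$. The number of such a child is the count of ones before its bit.

For $z\in Z$, the program keeps the number $i$ of the current cube and the local coordinates $y\in[0,1]^t$ of $z$ in it. To descend one level, it computes $e_l=\mathbf 1\{y_l\ge1/2\}$ and updates $y_l\leftarrow2y_l-e_l$. It then obtains the child's number from Lemma 8. This takes $O(t+\sqrt{2^tN_j})$ instructions.

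*Coding the function.* Let $r=\lceil\beta\rceil-1$. For a cube $Q$ of level $j$, let $T_Q$ be the Taylor polynomial of $h$ of degree $r$ at its lower corner. Then $|T_Q-h|\le C2^{-j\beta}$ on $Q$. Let $Q'$ be the parent of $Q$, with $P_{Q'}=0$ at the root. Define
$$P_Q=P_{Q'}+2^{-j\beta}\sum_{|\mu|\le r}k_{Q,\mu}\,y^\mu ,$$
where the integers $k_{Q,\mu}$ are the rounded coefficients of $2^{j\beta}(T_Q-P_{Q'})$ in the local coordinates $y$ of $Q$.

Whatever $P_{Q'}$ is, rounding gives $|P_Q-T_Q|\le C2^{-j\beta}$ on $Q$. So $|P_Q-h|\le C2^{-j\beta}$ on $Q$, with a constant independent of $j$. Applying this to $Q'$ shows that $2^{j\beta}(T_Q-P_{Q'})$ is uniformly bounded on $Q$. Norms on polynomials of degree at most $r$ are equivalent, so $|k_{Q,\mu}|\le C$.

Lemma 8 therefore reads the level-$j$ coefficients in $O(\sqrt{N_j})$ instructions. Location and reading together cost $C\sum_{j\le J}2^{jm/2}\le C'2^{Jm/2}$.

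*Evaluating.* For $u,y\in[0,1]$, extract $s$ binary digits $w_l$ of $y$ as above. Then $\sum_{l\le s}2^{-l}\sigma(u+w_l-1)$ lies in $[0,1]$ and is within $2^{-s}$ of $uy$. Split each $k_{Q,\mu}$ into positive and negative parts and rescale them into $[0,1]$. Each term $k_{Q,\mu}y^\mu$ is then computed within $C2^{-s}$ in $O(s+1)$ instructions.

Take $s=\lceil J\beta\rceil$ and accumulate the increments $P_Q-P_{Q'}$ while descending. The extra error is at most $C2^{-s}\sum_j2^{-j\beta}$. The extra cost is $O((J+1)^2)=O(2^{Jm/2})$. This proves part 1.

For part 2, use all cubes, and let $z_Q$ be the lower corner of $Q$. Start with $P=h(0)$ at the root. Put $P_Q=P_{Q'}+L2^{-j\alpha}k_Q$, choosing the integer $k_Q$ to bring $P_Q$ nearest to $h(z_Q)$. Then $|P_Q-h(z_Q)|\le L2^{-j\alpha}/2$ and $|k_Q|\le2$.

Level $j\ge1$ costs $O(t+2^{jt/2})=O(2^{jt/2})$ instructions, with absolute constants. The final error is at most $\frac32L2^{-J\alpha}$. Take $J=\lfloor t^{-1}\log_2N\rfloor$. ∎

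### The whole graph

Write $Z_v(x)=(z_p(x))_{p\in\mathrm{pa}(v)}$. In this subsection, constants depend only on $(G,\beta,K)$. Every admissible $h_u$ satisfies $|h_u(z)-h_u(z')|\le C|z-z'|_\infty^{\alpha_u}$.

**Lemma 10.** The set $Z_v([0,1]^d)$ meets at most $C2^{jm_v}$ cubes of level $j$, for every $j\ge0$.

*Proof.* Let $c$ be a minimum cut and $\delta=2^{-j}$. We refine a partition of $[0,1]^d$ by visiting the ancestors of $v$ in topological order. After $u$ is visited, $z_u$ will have oscillation at most $\delta^{b_u}$ on each part.

Just before the visit, this oscillation is at most $C\delta^{b_u-c_u}$. At an input this is trivial. Elsewhere it follows from the bounds for the parents and the Hölder condition. So it suffices to split each part into at most $(C+1)\delta^{-c_u}$ pieces according to the value of $z_u$.

The final partition has at most $C'\delta^{-m_v}$ parts. On each part, every coordinate of $Z_v$ has oscillation at most $\delta$. Hence the image of a part meets boundedly many cubes. ∎

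**Proposition 11.** For $f_0\in\mathcal H(G,\beta,K)$ and $0<\varepsilon\le1$, a program with at most $C$ registers and $C\varepsilon^{-\gamma(G,\beta)/2}$ instructions approximates $f_0$ uniformly within $C\varepsilon$.

*Proof.* In topological order we compute $\tilde z_v$ with $\|\tilde z_v-z_v\|_\infty\le C\varepsilon^{1/a_v}$. We clip $\tilde z_v$ to $[0,1]$ when $v\ne o$. Inputs are exact.

If $p$ is a non-input parent of $v$, then $a_p\le\alpha_va_v$. So the computed parent vector satisfies
$$|\tilde Z_v-Z_v|_\infty\le C\varepsilon^{1/(\alpha_va_v)},\qquad\text{and hence}\qquad|h_v(\tilde Z_v)-h_v(Z_v)|\le C\varepsilon^{1/a_v}.$$
If $h_v$ is affine, evaluate it exactly at $\tilde Z_v$.

Otherwise let $J=\lceil\log_2(1/\varepsilon)/(\beta_va_v)\rceil$. Since $\alpha_v\le\beta_v$, the vector $\tilde Z_v$ lies within $C2^{-J}$ of $Z_v([0,1]^d)$. By Lemma 10, this neighbourhood meets at most $C2^{jm_v}$ cubes of each level $j\le J$. Lemma 9(1) evaluates $h_v$ on it within $C2^{-J\beta_v}\le C\varepsilon^{1/a_v}$. This takes at most $C\varepsilon^{-m_v/(2\beta_va_v)}$ instructions. Summing over the nodes finishes the proof. ∎

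Lemma 10 and Proposition 11 use only that the input values are affine functions with range in $[0,1]$.

## 5. Proofs of the upper bounds

**Proof of Theorem 1.** Take $\varepsilon=n^{-1/(2+\gamma)}$. Proposition 11 and Lemma 7 give $\inf_{\mathcal F(W,D)}\mathcal E\le C\varepsilon^2$.

The architecture has $WD$ units and $O(d+D)$ parameters. Also $\log(nB)\le CD$. By Lemma 5, its entropy is at most $C(d+D)D\le C'(d^2+D^2)$. Since $D^2/n\le C\varepsilon^2$, Lemma 6 and (Q) give the result. ∎

**Proof of Theorem 4.** Let $N=n^{\gamma_0/(2+\gamma_0)}$. Apply Lemma 9(2) to each non-affine component, after rescaling its domain, and clip the result to the range of that component. Evaluate affine components exactly. Rescaling costs $O(t_i)$ instructions. It is needed only when $J\ge1$, in which case $t_i=O(\sqrt N)$. So the program has $O(M\sqrt N+M_{\rm aff})$ instructions.

The uniform error $e_i$ after layer $i$ satisfies $e_{-1}=0$ and
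$$e_i\le L_ie_{i-1}^{\alpha_i}+3L_iR_i^{\alpha_i}N^{-\alpha_i/t_i}.$$
The last term is absent for affine layers. Subadditivity of $s\mapsto s^{\alpha_i}$ gives $e_q\le3\Lambda N^{-1/\gamma_0}$.

The class $\mathcal S(U)$ is a union of at most $(U+d)^{4(U+1)}$ architectures, each with at most $5(U+1)$ parameters. By Lemma 5, its entropy is at most
$$CU(U+\log(ndB))\le C'\big(M^2N+M_{\rm aff}^2+\log^2(ndB)\big).$$
Lemmas 6 and 7 finish the proof. ∎

**Adaptation.** The rate of Theorem 1 can be attained without knowing $(G,\beta,K)$. Fit estimators for all $W,D\le n$ on half the sample, and select one by its check loss on the other half. Apply Lemma 6 conditionally, with $H=2\log n$. Selection costs a factor $2$ and an additive $O(\log n/n)$, which is of smaller order.

## 6. Proof of the lower bound

Fix $v$ attaining $\gamma(G,\beta)$, with ancestor set $A$, and write $m=m_v$. Throughout, $\lambda\in(0,1)$ is a constant small enough to make the functions below admissible. Nodes whose function is not specified get the zero function. Let $X,X'$ be independent and uniform on $[0,1]^d$.

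The main step is to show that Lemma 10 is sharp.

**Proposition 12.** For each $0<\delta\le1/2$ there are admissible functions at the non-input nodes of $A$ such that
$$\mathbb P\big(|Z_v(X)-Z_v(X')|_\infty\le2\delta\big)\le\eta_\delta:=C\delta^m\log^\chi(1/\delta).$$
Here $\chi\le|A|$ in general, and $\chi=0$ in cases (a)–(c).

In case (a), put $h_u=\lambda z_p$ along each edge $p\to u$ of the disjoint paths. Then $m$ coordinates of $Z_v$ are fixed nonzero multiples of distinct coordinates of $x$, and the claim follows. The other cases occupy the next two subsections.

### 6.1 Random functions

Let $G'$ be a union of directed paths from inputs to $v$ whose minimum cut value is still $m$. Parents and the quantities $b_u$ now refer to $G'$. Call $u\neq v$ a *wire* if it has exactly one parent and $\alpha_u=1$.

Let $\mathcal P$ be the polyhedron of cuts of $G'$ that vanish on wires. Moving weight from a wire to its parent preserves (2), so $\min_{\mathcal P}|c|=m$. Let $\Phi$ be the polytope of minimizers in $\mathcal P$. We prove the bound of Proposition 12 with $\chi=\dim\Phi$.

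We use random linear maps and random Weierstrass series, in the spirit of Hunt [15]. At a wire put $h_u=\lambda z_p$. At the other non-input nodes $u\ne v$ of $G'$ put
$$h_u(z)=\lambda\sum_p(1+\xi_pz_p)\quad\text{if }\alpha_u=1,$$
$$h_u(z)=\lambda\sum_p\sum_{l\ge0}2^{-l\alpha_u}\big(2+\xi_{pl}\cos(2^lz_p)+\xi'_{pl}\sin(2^lz_p)\big)\quad\text{if }\alpha_u<1 .$$
All coefficients, at all nodes, are independent and uniform on $[-1,1]$. Every realization is admissible, because $\sum_l2^{-l\alpha}\min(2,2^ls)\le Cs^\alpha$ for $0<\alpha<1$.

At each of these random nodes, for fixed $z\ne z'$ and all $r>0$,
$$\mathbb P\big(|h_u(z)-h_u(z')|\le r\,|z-z'|_\infty^{\alpha_u}\big)\le Cr.\tag{4}$$
To prove this, choose $p$ with $s=|z_p-z_p'|=|z-z'|_\infty$.

If $\alpha_u=1$, the increment is affine in $\xi_p$, with slope of modulus $\lambda s$.

If $\alpha_u<1$, choose $l\ge0$ with $2^ls\in[1,2)$. Then $|e^{i2^lz_p}-e^{i2^lz_p'}|\ge2\sin(1/2)$, so the cosines or the sines differ by at least $1/2$. The increment is therefore affine in one coefficient, with slope of modulus at least $\lambda s^{\alpha_u}/4$.

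In both cases, conditioning on all other coefficients gives (4).

Let $\Delta_u=|z_u(X)-z_u(X')|$. By induction it is almost surely positive. Put $R_u=\Delta_u$ at inputs and $R_u=\Delta_u/\max_p\Delta_p^{\alpha_u}$ elsewhere. Define $k_u=0$ at wires and $k_u=\max(0,\lceil\log_2(1/R_u)\rceil)$ at other nodes.

Reveal the inputs first, and then the functions in topological order. The inputs are independent, with $\mathbb P(R_u\le r)\le2r$. Together with (4), this shows that the conditional probability of $k_u=i$ given the past is at most $C2^{-i}$. So for every nonnegative integer vector $k^0$,
$$\mathbb P(k=k^0)\le C2^{-|k^0|}.\tag{5}$$

By induction, the $i$-th node in topological order satisfies $\Delta_u\ge\lambda^i2^{-b_u(k)}$. Define the real number $J$ by $2\delta=\lambda^{|A|}2^{-J}$. We may assume $J\ge1$, since larger $\delta$ only affect $C$. If $|Z_v(X)-Z_v(X')|_\infty\le2\delta$, then $b_p(k)\ge J$ for every parent $p$ of $v$. In other words, $k/J\in\mathcal P$.

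Hoffman's bound [16] says that the distance to a nonempty polyhedron is at most a constant times the largest violation of its defining inequalities. Hence $\mathrm{dist}(c,\Phi)\le C(|c|-m)$ for $c\in\mathcal P$. An integer point $k\in J\mathcal P$ with $i\le|k|-Jm<i+1$ thus lies within $C(i+1)$ of $J\Phi$. The set $J\Phi$ is covered by $CJ^\chi$ unit balls, so there are at most $CJ^\chi(i+1)^{|A|}$ such points. By (5),
$$\mathbb P\big(|Z_v(X)-Z_v(X')|_\infty\le2\delta\big)\le CJ^\chi2^{-Jm}\sum_{i\ge0}(i+1)^{|A|}2^{-i}\le C'\delta^m\log^\chi(1/\delta).$$
This probability is averaged over the random functions, so some realization satisfies the same bound.

Take $G'$ to be the union of all paths from inputs to $v$. This proves the general statement of Proposition 12. It also proves case (b), where $\Phi$ is a single point.

### 6.2 Case (c)

We construct a subgraph $G'$ for which $\Phi$ is a single point.

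A *flow* assigns numbers $y_{pu}\ge0$ to the edges within $A\cup\{v\}$, subject to
$$\mathrm{out}(u)\le1\quad(u\in A),\qquad \mathrm{in}(u)=\alpha_u\,\mathrm{out}(u)\quad(u\in A\text{ not an input}).$$
Here $\mathrm{in}(u)$ and $\mathrm{out}(u)$ are the sums of $y$ over the edges entering and leaving $u$. The *value* of the flow is $\mathrm{in}(v)$.

Linear programming duality applied to (2) gives path weights $\phi_\pi\ge0$ with $\sum_\pi\phi_\pi=m$ and $\sum_{\pi\ni u}\phi_\pi g_{\pi,u}\le1$ for all $u$. Extend each $\pi$ to $v$, and send $\phi_\pi g_{\pi,u}$ along the edge by which it leaves $u$. This is a flow of value $m$.

Among flows of value $m$, choose $y$ with the fewest positive edges, and let $G'$ be its support. It is a union of paths from inputs to $v$.

For a cut $c$ of $G'$, write $b_u^-=\min_pb_p$ at non-input nodes $u\neq v$, and put $b_v^-=1$. Then $c_u\,\mathrm{out}(u)=b_u\,\mathrm{out}(u)-b_u^-\,\mathrm{in}(u)$, with no second term at inputs. Summing over $u\ne v$ gives
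$$|c|-m=\sum_uc_u\big(1-\mathrm{out}(u)\big)+\sum_{p\to u}y_{pu}\,(b_p-b_u^-).\tag{6}$$
Every term on the right is nonnegative, so the minimum cut value of $G'$ is at least $m$. It is at most $m$ because $G'$ has only a subset of the constraints (2). For $c\in\Phi$, every term in (6) vanishes.

Suppose $c\ne c'$ both lie in $\Phi$. Label each edge $p\to u$ of $G'$ by $\theta=b_p(c)-b_p(c')$. Some label is nonzero, because $b$ determines $c$.

Edges leaving $u$ share a label $\theta_u^+$. By (6), edges entering $u$ share a label $\theta_u^-$, and $\theta_v^-=0$. Let $\Sigma$ be the set of non-wire nodes with $\mathrm{out}(u)=1$. Outside $\Sigma$ we have $c_u=c'_u=0$. So for $u\notin\Sigma\cup\{v\}$,
$$\theta_u^+=0\ \text{ if $u$ is an input},\qquad\theta_u^+=\alpha_u\theta_u^-\ \text{ otherwise}.\tag{7}$$

Split each node of $\Sigma$ in two: an *entrance*, which keeps its outgoing edges, and an *exit*, which keeps its incoming edges if there are any. Ignoring directions, let $\mathcal K$ be a connected component of the split graph that contains an edge with label $\theta_0\ne0$. Call its unsplit nodes *interior*.

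By (7) and connectedness, every label in $\mathcal K$ equals $\theta_0$ times a Laurent monomial in the $\alpha_u$. In particular no label in $\mathcal K$ vanishes. So $\mathcal K$ contains neither $v$ nor an unsplit input. Following edges forward shows that $\mathcal K$ has an exit.

By (7), the product $\theta y$ is conserved at interior nodes. Therefore
$$\sum_{u\text{ entrance}}\theta_u^+/\theta_0=\sum_{u\text{ exit}}\alpha_u\theta_u^-/\theta_0 .$$
Each term is a Laurent monomial, with coefficient one, in the algebraically independent numbers of condition (c). The equality is thus a formal identity. Setting all variables equal to $1$ shows that $\mathcal K$ has as many entrances as exits.

Summing $y$ over the edges of $\mathcal K$, once by tails and once by heads, gives
$$\#\{\text{entrances}\}+\sum_{u\text{ interior}}(1-\alpha_u)\,\mathrm{out}(u)=\sum_{u\text{ exit}}\alpha_u .$$
It follows that $\alpha_u=1$ at all exits and all interior nodes.

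So on $\mathcal K$, $y$ is an ordinary network flow. It has unit supply at each entrance, unit demand at each exit and unit node capacities. By the integrality theorem for network flows, there is a $\{0,1\}$-valued flow on $\mathcal K$ with the same supplies, demands and capacities.

Substituting it for $y$ on $\mathcal K$ gives a flow of value $m$ supported within $G'$. By minimality, its support is all of $G'$. Each exit of $\mathcal K$ therefore has exactly one parent in $G'$. It also has $\alpha_u=1$, so it is a wire. This contradicts the definition of $\Sigma$.

Hence $\Phi$ is a single point, and Proposition 12 is proved. ∎

### 6.3 Proof of Theorem 2

Fix the functions given by Proposition 12, and let $\mu$ be the law of $Z_v(X)$ in $\mathbb R^t$, where $t=|\mathrm{pa}(v)|$ in $G$. Partition $\mathbb R^t$ into half-open cubes $Q$ of side $\delta$, with lower corners $z_Q$. Let $3Q$ be the concentric cube of side $3\delta$. Then
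$$\sum_Q\mu(Q)\mu(3Q)\le\eta_\delta.$$
So the cubes with $\mu(3Q)\le2\eta_\delta$ have total mass at least $1/2$. Restrict their grid indices to the best residue class modulo $4$. We obtain a finite family $\mathcal Q$ of such cubes, with disjoint enlargements $3Q$ and $\sum_{Q\in\mathcal Q}\mu(Q)\ge4^{-t}/2$.

Let $\psi:\mathbb R^t\to[0,1]$ be smooth, equal to $1$ on $[0,1]^t$ and supported in $(-1,2)^t$. For $\omega\in\{0,1\}^{\mathcal Q}$ put
$$h_v(z)=\lambda\delta^{\beta_v}\sum_{Q\in\mathcal Q}\omega_Q\,\psi\big((z-z_Q)/\delta\big).$$
Its derivatives of order $j\le\lceil\beta_v\rceil$ are bounded by $C\lambda\delta^{\beta_v-j}$, so it is admissible.

As in [2], we carry this perturbation to the output by power functions. Along a path from $v$ to $o$ attaining $a_v$, let each node $w$ apply $s\mapsto\lambda s^{\alpha_w}$ to its predecessor. These nodes lie outside $A$. Because the supports are disjoint, the output is
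$$f_\omega(x)=\varepsilon\sum_{Q\in\mathcal Q}\omega_Q\,\psi\big((Z_v(x)-z_Q)/\delta\big)^{a_v},\qquad\varepsilon=c_1\delta^{\beta_va_v},$$
for a constant $c_1\in(0,1)$.

Take $\delta=c_2(n\log^\chi n)^{-1/(2\beta_va_v+m)}$, with $c_2$ so small that $\delta\le1/2$ and $n\varepsilon^2\eta_\delta\le1$. Changing one coordinate $\omega_Q$ changes the sample law by Kullback–Leibler divergence at most $n\varepsilon^2\mu(3Q)/2\le1$. By Pinsker's inequality, the total variation distance is at most $2^{-1/2}$.

We finish with Assouad's argument. On $\{Z_v\in Q\}$ we have $f_\omega=\varepsilon\omega_Q$. Given $\hat f$, choose $\hat\omega_Q\in\{0,1\}$ to minimize $\int_{\{Z_v\in Q\}}(\hat f-\varepsilon\hat\omega_Q)^2\,d\nu$. If $\hat\omega_Q\neq\omega_Q$, the squared error on this set is at least $\varepsilon^2\mu(Q)/4$. Under the uniform prior on $\omega$, this event has probability at least $(1-2^{-1/2})/2$. Summing over $Q$, the Bayes risk is at least
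$$c\,\varepsilon^2=c'(n\log^\chi n)^{-2/(2+\gamma)}.\qquad∎$$

## 7. Proof of Corollary 3

There are finitely many wirings. So Theorem 1 with $\gamma=\gamma_*$ gives one estimator for all of them, and Theorem 2 applies to a worst wiring. Condition (c) concerns distinct values only, so it allows nodes in a layer to share an index. It holds when all $\beta_i\ge1$, and for almost every choice of the $\beta_i$.

Under the dimension condition of [2], choose a layer $i$ attaining $\gamma_0$. Join $t_i$ distinct inputs to the parents of one of its components by disjoint chains, and join that component to the output by a chain. Then $m_v=t_i$, so $\gamma_*=\gamma_0$ and (a) holds. This proves part 1.

For part 2, let $v$ be a component of $h_i$, so that $\beta_va_v=\beta_i^*$. Call the $d_j$ arguments of $h_j$ level $j$. Put $r_j=1/(\alpha_j\cdots\alpha_{i-1})$, so that $r_0\ge\dots\ge r_i=1$. In (2), a node of level $j$ has coefficient $1/r_j$.

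Weight $r_j$ on all of level $j$ is a cut, and so is weight $1$ on $\mathrm{pa}(v)$. Hence
$$m_v\le m:=\min\{t_i,\ \min_{j<i}d_jr_j\}.$$

Now assume $t_j\ge\min(2,d_j)$ for all $j$. We construct a wiring with $m_v=m$. For each $j\le i$, partition $[0,m)$ into consecutive half-open intervals of length $r_j$, the last possibly shorter. Use these intervals as the nodes of level $j$. There are at most $d_j$ of them, and at most $t_i$ at level $i$.

Join overlapping intervals in consecutive levels. Since $r_{j+1}\le r_j$, a node of level $j+1$ has at most $\min(2,d_j)\le t_j$ parents. Join all of level $i$ to $v$, and join $v$ to the output by a chain.

Each $y\in[0,m)$ determines a path $u_0(y),\dots,u_i(y)$ through the intervals containing it. Every cut satisfies $\sum_jc_{u_j(y)}/r_j\ge1$. Integrating over $y$ gives $|c|\ge m$. ∎
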